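\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,framed,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Wone}{\textsf{W}[1]}
\newcommand{\MDP}{\textsf{MDP}}
\newcommand{\SVP}{\textsf{SVP}}
\newcommand{\mdp}{\textsc{GapMDP}}
\newcommand{\svp}{\textsc{GapSVP}}

\title{A Direct Reduction from Clique to\\ Even Set and Shortest Vector Problem}
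\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$k$-Even Set} problem asks whether a binary linear code has a nonzero word of weight at most $k$. The \emph{$k$-Shortest Vector Problem} asks the analogous question about an integer lattice and an $\ell_p$ norm. Bhattacharyya et al.\ proved, under randomized reductions, that the first is \Wone-hard to approximate within every constant factor, and that the second is \Wone-hard to approximate within some constant factor for each $p>1$.

We prove both results by one short deterministic reduction from exact $k$-Clique. It writes down a system of linear equations with coefficients $0,\pm1$, and its analysis consists of two inductions and the pigeonhole principle. The same system gives every constant factor, over every finite field and in every $\ell_p$ norm with $1\le p<\infty$.
\end{abstract}

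\section{Introduction}

In the \emph{Minimum Distance Problem} (\MDP) we are handed a matrix $\bA$ over $\F_2$ and an integer $k$, and must decide whether some $\bx\ne\bzero$ has $\|\bA\bx\|_0\le k$, where $\|\cdot\|_0$ counts nonzero entries. When the code is described by parity checks, the problem is called \textsf{Even Set}: find a nonempty set of at most $k$ elements that meets each member of a set system an even number of times. The \emph{Shortest Vector Problem} (\SVP) is the counterpart for lattices, with $\bA$ and $\bx$ integral and an $\ell_p$ norm in place of the Hamming weight.

Vardy~\cite{Var97} showed that \MDP\ is \textsf{NP}-hard, and Ajtai~\cite{Ajt98} did so for Euclidean \SVP\ under randomized reductions. Downey et al.~\cite{DFVW99} asked whether the two problems are fixed parameter tractable (FPT) with parameter $k$. The question stood for about twenty years, until Bhattacharyya, Bonnet, Egri, Ghoshal, Karthik C.\,S., Lin, Manurangsi and Marx~\cite{BBE21} proved that both are \Wone-hard under randomized reductions, even to approximate.

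Their proof begins with Lin's gap theorem for one-sided bicliques~\cite{Lin18}. It moves through linear dependence over large fields and color coding to the inapproximability of the nearest codeword and nearest vector problems. Two randomized gadgets built from BCH codes, modeled on those of Dumer, Micciancio and Sudan~\cite{DMS03} and of Khot~\cite{Kho05}, then remove the target vector. A tensoring step amplifies the gap for codes.

Later work strengthened the theorem. Bennett, Cheraghchi, Guruswami and Ribeiro~\cite{BCGR23} covered all finite fields, all constant factors for $p>1$, and factors below $2$ for $p=1$. Hirahara and Ogitsuka~\cite{HO26} obtained reductions with one-sided error. Both papers take the inapproximability of the problems with a target as their starting point. Recently Hirahara, Lin, Liu and Ogitsuka~\cite{HLLO26} gave deterministic reductions. For codes, they construct a \emph{locally dense} BCH code, which has many words in a ball of radius smaller than its distance, and then amplify by tensoring.\footnote{We have seen only part of~\cite{HLLO26}. Hair and Sahai~\cite{HS26} list one further 2026 paper on parameterized hardness over finite fields, under the key [GR26], which we have not been able to consult. We therefore claim no priority for the statements below; the contribution is the proof.}

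\subsection{Our Results}

We give a short proof of the following two theorems, which contain the main results of~\cite{BBE21}.

\begin{theorem}[Informal; see Theorem~\ref{thm:mdp}]
Over every finite field, $k$-\MDP\ is \Wone-hard to approximate within every constant factor, under deterministic reductions.
\end{theorem}

\begin{theorem}[Informal; see Theorem~\ref{thm:svp}]
For every $1\le p<\infty$, $k$-\SVP\ in the $\ell_p$ norm is \Wone-hard to approximate within every constant factor, under deterministic reductions.
\end{theorem}

The only outside result that we use is the \Wone-hardness of exact $k$-Clique~\cite{DF95}. The proof needs no earlier gap theorem, locally dense gadget, extension field or randomness. It has no separate amplification step, and one matrix serves for both codes and lattices. The hardness of the nearest codeword and nearest vector problems, an intermediate step in~\cite{BBE21}, now comes out at the end as Corollary~\ref{cor:target}. The price is that the new parameter is doubly exponential in the clique size, which does not matter for \Wone-hardness.

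\subsection{Organization of the paper}

Section~\ref{sec:overview} explains the idea and its sources, and Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:mdp} contains the reduction and its full analysis. Section~\ref{sec:svp} reads off the result for lattices, and Section~\ref{sec:open} lists what the method leaves open.

\section{Proof Overview}\label{sec:overview}

\subsection{The Bhattiprolu--Guruswami--Lee--Ren reduction}

The argument closest to ours is the \textsf{NP}-hardness proof for approximating \MDP\ by Bhattiprolu, Guruswami, Lee and Ren~\cite{BGLR25}, which builds on Austrin and Khot~\cite{AK14}. Take a binary code $\cC$ of distance $D$, and consider the symmetric matrices whose rows lie in $\cC$. A word $\bx$ of weight about $D$ gives the matrix $\bx\bx^\top$ of weight about $D^2$, and quadratic conditions on $\bx$ are linear conditions on this matrix. A matrix with two independent rows is heavier: those rows cover at least $3D/2$ columns, and each of these columns has weight at least $D$.

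We borrow this source of the gap. We also follow~\cite{BGLR25} in obtaining lattices from a Hamming weight gap whose witness has small integer entries. Their codes, however, have distance growing with the input length, which an FPT reduction cannot afford.

\subsection{Parameterized Inapproximability of $k$-\MDP\ and $k$-\SVP}

We need a code whose distance $D$ depends on $k$ alone, but whose lightest words can name any $k$ vertices of a graph. A Reed--Muller code of very high rate will do. Write vertices as bit strings, and split the positions of the code into $D$ groups, one for each Boolean function $f$ of $k$ bits. A tuple $(v_1,\dots,v_k)$ is named by the word that selects position $f(v_1,\dots,v_k)$ in group $f$. In particular, the group of the $i$-th projection displays $v_i$.

Two positions \emph{conflict} if they lie in the same group, or if they display non-adjacent vertices in two projection groups. The key point is that \emph{the number of groups equals the distance}. A nonzero word without conflicts must therefore visit every group, and so it names a clique. This pigeonhole argument rules out light words that ignore the graph, which is the task of the locally dense gadget in earlier proofs.

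We require the matrix to vanish on conflicting pairs. If there is no clique, this forces two independent rows and gives a gap of $3/2$. Using $t$-dimensional arrays in place of matrices gives $(3/2)^{t-1}$. With suitable signs the witness satisfies the equations over the integers, which takes care of lattices.

\paragraph{Other sources.}
Lemma~\ref{lem:code} is known, and we prove it only for completeness. Part (a) is the distance of Reed--Muller codes and, over the reals, the Frankl--Pach bound for null designs~\cite{FP83}. Part (b) is their second generalized Hamming weight~\cite{Wei91,BD18}. Indexing by all Boolean functions is the idea of the long code~\cite{BGS98}, and Lin~\cite{Lin21} encodes a clique by linear combinations of its vertices. In the non-parameterized setting, Kudria and Luo~\cite{KL26} bound the weight of higher-order tensors through their slices, and Hair and Sahai~\cite{HS26} use one integer matrix for all fields.

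\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.} A vector indexed by a finite set $P$ is viewed as a function on $P$. Its support is $\supp(\bx)$ and its weight is $\|\bx\|_0=|\supp(\bx)|$. Integer matrices and vectors are read over a field $\F$ through the natural map $\Z\to\F$. A \emph{subcube of codimension $j$} in $\{0,1\}^M$ is the set of strings having prescribed values in $j$ given coordinates.

An \emph{FPT reduction} maps an instance of size $n$ with parameter $k$, in time $g(k)n^{O(1)}$, to an instance with parameter at most $g(k)$, for a computable $g$. It must send YES instances to YES instances and NO instances to NO instances. All our reductions are deterministic. We define the two gap problems as in~\cite{BBE21}, except that the field may be any fixed $\F_q$.

\begin{framed}
\noindent $\gamma$-Gap Minimum Distance Problem over $\F_q$ ($\mdp_\gamma$)

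\noindent\textbf{Input:} A matrix $\bA$ over $\F_q$ and a positive integer $K$. \quad\textbf{Parameter:} $K$.

\noindent(YES) Some $\bx\neq\bzero$ over $\F_q$ has $\|\bA\bx\|_0\le K$.

\noindent(NO) Every $\bx\ne\bzero$ over $\F_q$ has $\|\bA\bx\|_0>\gamma K$.
\end{framed}

\begin{framed}
\noindent $\gamma$-Gap Shortest Vector Problem ($\svp_{p,\gamma}$)

\noindent\textbf{Input:} An integer matrix $\bA$ and a positive integer $K$. \quad\textbf{Parameter:} $K$.

\noindent(YES) Some integer vector $\bx\neq\bzero$ has $\|\bA\bx\|_p^p\le K$.

\noindent(NO) Every integer vector $\bx\ne\bzero$ has $\|\bA\bx\|_p^p>\gamma K$.
\end{framed}

\section{Parameterized Intractability of Minimum Distance Problem}\label{sec:mdp}

\begin{theorem}\label{thm:mdp}
For every finite field $\F_q$ and every $\gamma\ge1$, $\mdp_\gamma$ over $\F_q$ is \Wone-hard.
\end{theorem}

Since $k$-Clique is \Wone-hard, this follows from the next theorem by reading the output over $\F_q$.

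\begin{theorem}\label{thm:red}
Fix $\gamma\ge1$. Given a simple graph $G$ on $n$ vertices and an integer $k\ge2$, one can compute in time $(2^{2^k}n)^{O(1)}$ a matrix $\bA$ with entries in $\{0,\pm1\}$ and a positive integer $K$, depending only on $k$ and $\gamma$, with the following properties.
\begin{itemize}
\item (YES) If $G$ has a $k$-clique, then for some integer vector $\bX$, the vector $\bA\bX$ has exactly $K$ nonzero entries, all equal to $\pm1$.
\item (NO) If $G$ has no $k$-clique, then over every field, $\|\bA\bX\|_0>\gamma K$ for all $\bX\ne\bzero$.
\end{itemize}
\end{theorem}

We describe the code in Section~\ref{sec:code}, relate its words to cliques in Section~\ref{sec:clique}, and build $\bA$ in Section~\ref{sec:red}. Throughout, $\F$ is an arbitrary field.

\subsection{The Subcube Code}\label{sec:code}

\begin{definition}
Let $P=\{0,1\}^M$ and $r\ge0$. The code $\cC_r\subseteq\F^P$ consists of the vectors whose entries sum to zero on every subcube of codimension less than $r$. In particular, $\cC_0=\F^P$.
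\end{definition}

\begin{lemma}\label{lem:code}
Let $\bx,\by\in\cC_r$.
\begin{enumerate}[(a)]
\item If $\bx\ne\bzero$, then $|\supp(\bx)|\ge2^r$.
\item If $\bx,\by$ are linearly independent, then $|\supp(\bx)\cup\supp(\by)|\ge\frac32\cdot2^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$; both parts are clear for $r=0$. Let $r\ge1$, and let $S$ be the set whose size is to be bounded. As $\bx$ is nonzero and sums to zero on $P$, we have $|S|\ge2$. Hence some coordinate cuts $P$ into half-cubes $P_0,P_1$ such that $S_0=S\cap P_0$ and $S_1=S\cap P_1$ are both nonempty.

For $\bz\in\cC_r$ and $\beta\in\{0,1\}$, let $\bz_\beta$ agree with $\bz$ on $P_\beta$ and vanish elsewhere. Then $\bz_\beta\in\cC_{r-1}$, because intersecting a subcube with $P_\beta$ either empties it or raises its codimension by at most one.

(a) Both $\bx_0$ and $\bx_1$ are nonzero, so $|S|\ge2\cdot2^{r-1}$.

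(b) If $\bx_\beta,\by_\beta$ are independent for both values of $\beta$, then $|S|\ge2\cdot\frac32\cdot2^{r-1}$. Otherwise, say $\bx_0,\by_0$ are dependent. Then some nonzero combination of $\bx$ and $\by$ is supported in $S_1$, so $|S_1|\ge2^r$ by (a). Also, one of $\bx_0,\by_0$ is nonzero, so $|S_0|\ge2^{r-1}$.
\end{proof}

\subsection{Cliques as Codewords}\label{sec:clique}

Add isolated vertices to $G$ so that its vertex set is $\{0,1\}^m$, where $m=\lceil\log_2n\rceil$. Put
\[
r=2^k,\qquad D=2^r,\qquad P=\{0,1\}^r\times\{0,1\}^m .
\]
We identify each of the $D$ functions $f:\{0,1\}^k\to\{0,1\}$ with its truth table in $\{0,1\}^r$. A point of the cube $P$ is then a pair $(f,v)$ of a function and a vertex. Let $\pi_i$ be the function that returns its $i$-th argument. Two distinct points $(f,v)$ and $(f',v')$ \emph{conflict} if
\begin{itemize}
\item $f=f'$, or
\item $f=\pi_i$ and $f'=\pi_j$ for some $i\ne j$, and $vv'$ is not an edge of $G$.
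\end{itemize}

\begin{lemma}\label{lem:clique}
The code $\cC_r\subseteq\F^P$ has the following properties.
\begin{itemize}
\item (YES) If $G$ has a $k$-clique, then some $\bx\in\{0,\pm1\}^P$ of weight $D$ has no conflicting pair in its support and sums to zero, over $\Z$, on every subcube of codimension less than $r$.
\item (NO) If $G$ has no $k$-clique, then every nonzero word of $\cC_r$ has a conflicting pair in its support.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(YES Case)} Let $v_1,\dots,v_k$ be a clique. For each function $f$, consider the point
\[
a_f=\big(f,\;f(v_1,\dots,v_k)\big),
\]
where $f$ is applied to the $k$ strings bit by bit. Since $a_{\pi_i}=(\pi_i,v_i)$, no two of these $D$ points conflict. Set $\bx(a_f)=(-1)^{|f|}$, where $|f|$ is the number of ones in the truth table, and let $\bx$ vanish elsewhere.

Each bit of $a_f$ is an entry of the truth table of $f$, at a location that does not depend on $f$. So for a subcube $Q$ of codimension less than $r$, whether $a_f\in Q$ is decided by a fixed set of fewer than $r$ of the $r$ entries. Choose an entry outside this set. Flipping it pairs up the functions with $a_f\in Q$, and paired functions have opposite signs. Hence $\bx$ sums to zero on $Q$.

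\textbf{(NO Case)} Suppose that a nonzero word has no conflicting pair in its support. The support has at most one point for each of the $D$ functions, and by Lemma~\ref{lem:code}(a) it has at least $D$ points. So it has a point for every function, and in particular points $(\pi_1,v_1),\dots,(\pi_k,v_k)$. These do not conflict, so $v_1,\dots,v_k$ is a clique, a contradiction.
\end{proof}

\subsection{The Reduction}\label{sec:red}

For $t\ge1$, let $\Sigma_t$ be the following system of homogeneous linear equations in an array $\bX\in\F^{P^t}$.
\begin{enumerate}[(E1)]
\item $\bX(a_1,\dots,a_t)$ is unchanged when its arguments are permuted.
\item $\bX(a_1,\dots,a_t)=0$ whenever two of the arguments conflict.
\item Fixing all arguments of $\bX$ but one always leaves a word of $\cC_r$.
\end{enumerate}
The coefficients are $0,\pm1$ and do not depend on $\F$. For $t\ge2$, fixing one argument in a solution of $\Sigma_t$ gives a solution of $\Sigma_{t-1}$.

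\begin{lemma}\label{lem:sound}
If $G$ has no $k$-clique, then every nonzero solution $\bX$ of $\Sigma_t$ has $\|\bX\|_0\ge(3/2)^{t-1}D^t$.
\end{lemma}

\begin{proof}
For $t=1$ this is Lemma~\ref{lem:code}(a). Let $t\ge2$, and choose $c\in P$ and $w\in P^{t-2}$ such that the word $\bx=\bX(\cdot,c,w)\in\cC_r$ is nonzero. By Lemma~\ref{lem:clique}, its support contains conflicting points $a$ and $b$. Consider the word $\by=\bX(\cdot,a,w)\in\cC_r$. By (E1) and (E2),
\[
\by(c)=\bx(a)\ne0,\qquad\text{while}\qquad \by(b)=0\ne\bx(b).
\]
Thus $\bx$ and $\by$ are linearly independent. By Lemma~\ref{lem:code}(b), at least $3D/2$ points $u$ have $\bx(u)\ne0$ or $\by(u)\ne0$. For each of them the slice $\bX(u,\cdot,\dots,\cdot)$ is a nonzero solution of $\Sigma_{t-1}$, and by induction it has weight at least $(3/2)^{t-2}D^{t-1}$. Adding these weights proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
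Fix a constant $t$ with $(3/2)^{t-1}>\gamma$, and let $K=D^t$. Let $\bH$ be the coefficient matrix of $\Sigma_t$. Form $\bA$ by stacking an identity matrix on top of $\lceil\gamma\rceil K+1$ copies of $\bH$. The cube $P$ has at most $2Dn$ points and $3^{r+m}\le|P|^2$ subcubes, so $\bA$ can be written down in time $(Dn)^{O(1)}$.

\textbf{(YES Case)} Take $\bx$ from Lemma~\ref{lem:clique} and put $\bX(a_1,\dots,a_t)=\bx(a_1)\cdots\bx(a_t)$. This array satisfies (E1)--(E3) over $\Z$. So $\bA\bX$ is $\bX$ followed by zeros, and it has exactly $D^t=K$ nonzero entries, all $\pm1$.

\textbf{(NO Case)} Let $\bX\ne\bzero$. If $\bH\bX\ne\bzero$, the copies of $\bH$ give more than $\gamma K$ nonzero entries of $\bA\bX$. If $\bH\bX=\bzero$, then $\|\bA\bX\|_0=\|\bX\|_0>\gamma K$ by Lemma~\ref{lem:sound}.
\end{proof}

The rows of $\bH$ modulo $2$, together with the bound $K$, form an instance of \textsf{Even Set} with the same gap.

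\begin{remark}\label{rem:binary}
Over $\F_2$ the argument shrinks further. Lemma~\ref{lem:code}(b) follows from (a), since the weights of $\bx$, $\by$ and $\bx+\by$ add up to $2|\supp(\bx)\cup\supp(\by)|$. It is also enough to use linear functions $f$, written as coefficient vectors in $\F_2^k$, with $r=k$ and $D=2^k$. Each bit of $a_f$ is then a linear form in $f$, and fewer than $k$ affine equations in $k$ unknowns have an even number of solutions. This gives $K=2^{kt}$.
\end{remark}

\section{Parameterized Intractability of Shortest Vector Problem}\label{sec:svp}

\begin{theorem}\label{thm:svp}
For every $1\le p<\infty$ and every $\gamma\ge1$, $\svp_{p,\gamma}$ is \Wone-hard.\footnote{To put the integer bound on $\|\bA\bx\|_p$ rather than on its $p$-th power, for rational $p$, apply Theorem~\ref{thm:red} with gap $(2\gamma)^p$ and output the bound $\lceil K^{1/p}\rceil\le2K^{1/p}$.}
\end{theorem}

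\begin{proof}
Output the pair $(\bA,K)$ of Theorem~\ref{thm:red}. The columns of $\bA$ are independent because of the identity block, so they form a lattice basis.

\textbf{(YES Case)} The vector $\bA\bX$ has $K$ nonzero entries, all $\pm1$, so $\bX\ne\bzero$ and $\|\bA\bX\|_p^p=K$.

\textbf{(NO Case)} For an integer vector $\bX\ne\bzero$, every nonzero entry of $\bA\bX$ has absolute value at least $1$. Theorem~\ref{thm:red} over $\mathbb{Q}$ gives $\|\bA\bX\|_p^p\ge\|\bA\bX\|_0>\gamma K$.
\end{proof}

The gap nearest codeword and nearest vector problems are defined like $\mdp_\gamma$ and $\svp_{p,\gamma}$, except that the input includes a target $\by$, the vector measured is $\bA\bx-\by$, and $\bx=\bzero$ is allowed.

\begin{corollary}\label{cor:target}
For every $\gamma\ge1$, the $\gamma$-gap nearest codeword problem over any finite field, and the $\gamma$-gap nearest vector problem in any $\ell_p$ norm with $1\le p<\infty$, are \Wone-hard.
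\end{corollary}

\begin{proof}
Let $o$ be the all-zero point of $P$. It equals $a_f$ for the zero function $f$, whatever the clique, so our witness has $\bX(o,\dots,o)=1$. Remove the corresponding column from $\bA$ and use its negative as the target. This restricts attention to arrays with $\bX(o,\dots,o)=1$. They are all nonzero and include the witness, so both cases carry over.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:open}

The reduction has two limitations. First, $K$ is doubly exponential in $k$, or singly exponential over $\F_2$ by Remark~\ref{rem:binary}. It therefore does not recover the tight running time bounds under Gap-ETH in~\cite{BCGR23}. Is there an equally short reduction with $K$ polynomial in $k$?

Second, the exponent of the running time grows with $t$, so the argument gives only constant factors. It would be interesting to reach a factor that grows with $K$ in the same way.

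\end{document}
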